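# Power threshold of the surface modes of a modified discrete nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the least power $P_m$ with which the modified discrete nonlinear Schrödinger (mDNLS) equation can hold a stationary mode within $m$ sites of the edge of a semi-infinite chain. The threshold is positive for every $m$, and we prove that, as $m\to\infty$,
$$P_m=\frac V\chi\left[\frac{\pi}{\sqrt{2m}}-\frac{\ln m}{2m}-\frac{\ln (J/\pi^2)}{4m}+o\!\left(\frac1m\right)\right].$$
Here $V$ is the coupling, $\chi$ is the nonlinearity, and $J>0$ is given by a Volterra equation. The infimum runs over all localized modes, including those with many humps or sign changes. Above the threshold each lattice cell carries exactly two one-hump modes of small power at a given frequency. One is orbitally stable and the other is unstable. The same law holds for the standard DNLS equation, with a different prefactor and a different $J$.

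## I. INTRODUCTION

An electron moving along a deformable chain can be trapped by the distortion that it creates. If the chain responds instantaneously, optical phonons lead to the DNLS equation
$$i\dot C_n+V(C_{n+1}+C_{n-1})+\chi|C_n|^2C_n=0,\tag{1}$$
and acoustic phonons lead to the mDNLS equation [1,2]
$$i\dot C_n+V(C_{n+1}+C_{n-1})+\chi\left(|C_{n+1}|^2+|C_{n-1}|^2+2|C_n|^2\right)C_n=0.\tag{2}$$
Both are Hamiltonian and conserve the power $P=\sum|C_n|^2$. We take $V,\chi>0$ and consider the chain $n\ge1$, with $C_0=0$.

Molina [3] found numerically that the fundamental surface mode of Eq. (2) has a power threshold, whereas the fundamental bulk mode has none. For Eq. (1) such a threshold was predicted by Makris *et al.* [4]. Molina, Vicencio and Kivshar [5] computed the DNLS modes centered on the first few sites. They explained the threshold as a competition between repulsion from the edge and the Peierls–Nabarro (PN) potential.

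This explanation is hard to make quantitative, because the PN potential of a wide soliton is exponentially small. For the infinite DNLS chain, Jenkinson and Weinstein [6] proved an exponential upper bound, and the associated translational eigenvalue has been found by formal asymptotics [7,8]. The closest calculation to ours is that of Akylas, Hwang and Yang [9], who formally balanced pinning against tail overlap for pairs of gap solitons in a continuous periodic medium. We know of no earlier law, formal or rigorous, for the surface threshold of Eq. (1) or (2) as a function of distance.

In this work we prove such a law. We construct a soliton profile accurate enough to resolve the PN force, reduce every mode of small power to a train of these solitons, and then balance the forces.

***Nonlinear modes.*** Let $\Delta u_n=u_{n+1}+u_{n-1}-2u_n$. For $0\le b\le 1/2$, consider
$$i\dot\psi_n+\psi_{n+1}+\psi_{n-1}+W_n\psi_n=0,\qquad W=2|\psi|^2+b\,\Delta|\psi|^2 .\tag{3}$$
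With time in units of $1/V$, Eq. (2) is the case $b=1/2$, $C=\sqrt{V/2\chi}\,\psi$. Equation (1) is the case $b=0$, $C=\sqrt{2V/\chi}\,\psi$.

A *mode* is a solution $\phi_ne^{i\lambda t}$ with $\phi_0=0$ and $0<p<\infty$, where $p=\|\phi\|^2=\sum|\phi_n|^2$. Its *depth* is the first site $n\geq1$ with $|\phi_{n+1}|\le|\phi_n|$, that is, the position of the peak nearest to the edge. A *hump* is a maximal interval of sites on which $|\phi_n|>\frac12\|\phi\|_\infty$. We define
$$p_m=\inf\{\,p:\ \phi\text{ is a mode of depth at most }m\,\}.$$
The threshold for Eq. (2) is then $P_m=Vp_m/2\chi$.

The symbol of the interaction in Eq. (3) is $w(k)=2-4b\sin^2(k/2)\in[0,2]$. Write $(f\star g)(k)=\int_0^kf(q)g(k-q)\,dq$. We will see that
$$4\sin^2(k/2)\,B=\mathcal V[B]:=B\star\big(w\cdot(B\star B)\big),\qquad B(k)=1+O(k^2),\tag{4}$$
has exactly one continuous solution on $[0,2\pi)$, and that it is positive. With $B_\pi=B\,\mathbf 1_{[0,\pi]}$ and $G=B_\pi\star B_\pi$, put
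$$J=\int_0^{2\pi}w(q)\,G(q)\,G(2\pi-q)\,dq>0,\qquad \Gamma(\kappa,x)=\frac{4\kappa^4}{\pi^2J}\,e^{\pi^2/\kappa-2\kappa x}.\tag{5}$$
We parametrize the frequency by $\lambda=2\cosh\kappa$ and set $Q(y)=\kappa\,\mathrm{sech}\,\kappa y$. The number $\Gamma$ will be the ratio of the edge force on a soliton at $x$ to the largest PN force.

**Theorem 1.** *For every $m\geq1$ one has $p_m\ge1/(2m)$. As $m\to\infty$,*
$$p_m=\pi\sqrt{\frac2m}-\frac1{2m}\ln\frac{Jm^2}{\pi^2}+o\!\left(\frac1m\right).\tag{6}$$
*The same expansion holds if the infimum is restricted to orbitally stable modes of depth exactly $m$. For fixed $\nu$, modes of depth at most $m$ with at least $\nu$ humps have $p\ge(\nu-o(1))\,p_m$.*

**Theorem 2.** *Every one-hump mode of sufficiently small power has, up to a constant phase, the form $\phi_n=Q(n-x)+O(\kappa^3)$, and $p=2\kappa+O(\kappa^3)$. Fix $0<\eta<1$. For all small $\kappa$ and all $m\ge1$, the modes of this kind with center $x\in[m-\frac14,m+\frac34]$ are as follows, where $\Gamma=\Gamma(\kappa,m)$.*

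*(a) If $\Gamma\ge1+\eta$, there are none.*

*(b) If $\Gamma\le1-\eta$, there are exactly two, with centers*
$$m+\frac{\arcsin\Gamma}{2\pi}+o(1)\qquad\text{and}\qquad m+\frac12-\frac{\arcsin\Gamma}{2\pi}+o(1).$$
*The first has depth $m$ and is orbitally stable in $\ell^2$. The second has a real unstable eigenvalue.*

We start with the elementary bound. For any mode, $W\ge0$ and $\sum W_n\le2p$. The recursion for $\phi$ is real, so after a phase rotation $\phi$ is real and $\phi_1>0$. The Rayleigh quotient gives $\lambda>-2$, and a summable potential has no eigenvalue in $(-2,2)$. Hence $\lambda\ge2$, and
$$A\phi=N(\phi),\qquad A=-\Delta+\mu^2,\quad \mu^2=\lambda-2,\quad N(u)=(2u^2+b\,\Delta u^2)\,u.\tag{7}$$
Let $l$ be the first site with $\phi_{l+1}\le\phi_l$. It does not exceed the depth. Summing $-\Delta\phi\le W\phi$ from $n$ to $l$ gives $\phi_n-\phi_{n-1}\le2p\,\phi_l$. A second summation gives $1\le2lp$, so $p_m\ge1/(2m)$.

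For the rest of the proof we fix $K\in(\pi,2\pi)$ and set
$$\epsilon=e^{-\pi K/2\kappa}.$$
Constants in $O$ and $\lesssim$ may depend on $K$. The symbol $O^*$ denotes a bound up to a fixed power of $\kappa$. Since $K>\pi$, we have $O^*(\epsilon^2)=o(e^{-\pi^2/\kappa})$. We write $\tilde u_n=\max_{|l-n|\le1}|u_l|$.

***Soliton profile.*** We use the convention $f(y)=\int\hat f(k)e^{iky}dk$, and let $\Delta$ act on functions of $y$ by unit shifts. The symbol of $A$ is $D(k)=\mu^2+4\sin^2(k/2)$. The transform of $N(f)$ is $\mathcal N[\hat f]=\hat f*(w\cdot(\hat f*\hat f))$. The function $s=\hat Q$ satisfies
$$s=\tfrac12\,\mathrm{sech}\frac{\pi k}{2\kappa},\qquad s*s=\frac{k}{2\sinh(\pi k/2\kappa)},\qquad(\kappa^2+k^2)\,s=2\,s*s*s.$$
As in Refs. [6,9] we work in wavenumber space. We solve Eq. (7) on the band $|k|\le K$, which is wider than the Brillouin zone. The square of the remaining error is then negligible against the PN force. Put $\langle k\rangle=\kappa+|k|$.

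**Lemma 1.** *For small $\kappa$ there is a real even $\hat\Phi$, supported in $[-K,K]$ and solving $D\hat\Phi=\mathcal N[\hat\Phi]$ there, such that*
$$|\hat\Phi-s|\lesssim\langle k\rangle^2e^{-\pi|k|/2\kappa},\qquad \lim_{\kappa\to0}e^{\pi k/2\kappa}\hat\Phi(k)=B(k)\quad(0<k\le K).\tag{8}$$
*For $|\mathrm{Im}\,y|\le2$, the residual $R=A\Phi-N(\Phi)$ obeys $\|R(y+\cdot)\|_{\ell^2(\mathbb Z)}\lesssim\epsilon$, and*
$$|\Phi-Q|(y)+|\Phi'-Q'|(y)\lesssim\kappa^3e^{-\kappa|\mathrm{Re}\,y|}+r(y),\qquad\|r(y+\cdot)\|_{\ell^2(\mathbb Z)}=O^*(\epsilon).\tag{9}$$

*Proof. Step 1: the linear operator.* Take $\delta$ small, and then $\kappa$ small depending on $\delta$. Constants in Steps 1 and 2 do not depend on $\delta$. Put $\sigma=\pi/2\kappa-\delta^{-2}$ and $E_\alpha=\langle k\rangle^\alpha e^{-\sigma|k|}$. Then $s\le E_0$ and $s*s\le E_1$. Splitting a convolution at $0$ and $k$ gives
$$E_\alpha*E_\beta\le\left[\frac{\alpha!\,\beta!}{(\alpha+\beta+1)!}+O\!\left(\frac\kappa{\langle k\rangle}\right)\right]E_{\alpha+\beta+1}.\tag{10}$$
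Let $X$ be the space of bounded measurable real even functions supported in $[-K,K]$. Define
$$\|h\|_X=\sup\frac{e^{\sigma|k|}|h(k)|}{\min(\langle k\rangle,\delta)^2},\qquad Th=\mathbf 1_{\langle k\rangle\le\delta}\,\frac{6\,s*s*h}{\kappa^2+k^2}.$$

We claim that $(1-T)^{-1}$ is uniformly bounded on $X$. After $k$ is rescaled by $\kappa$, the operator $T$ converges in $L^2$ operator norm to the Fourier form of the compact operator $6(1-\partial^2)^{-1}\mathrm{sech}^2$. The kernel of $-\partial^2+1-6\,\mathrm{sech}^2$ is spanned by the odd function $\mathrm{sech}'$. Hence $1-T$ is uniformly invertible on even $L^2$ functions.

For $g\in X$, the solution of $h=g+Th$ is bounded and supported in the band, so it lies in $X$. Moreover $\|h\|_{L^2}\lesssim\|g\|_{L^2}\lesssim\kappa^{5/2}\|g\|_X$. Therefore
$$|Th|\le6\kappa^{-2}\|s*s\|_{L^2}\|h\|_{L^2}\lesssim\kappa^2\|g\|_X.$$
We use this bound for $|k|\le\Lambda\kappa$, where $\Lambda$ is a large absolute constant. For $|k|>\Lambda\kappa$, Eq. (10) with $(\alpha,\beta)=(1,2)$ gives $|Th|\le(\frac12+O(\Lambda^{-1}))E_2\|h\|_X$. Together these give $\|h\|_X\le\frac23\|h\|_X+O(\|g\|_X)$, which proves the claim.

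*Step 2: contraction.* Write $\hat\Phi=s_K+h$, where $s_K=s\,\mathbf 1_{[-K,K]}$. On the band the equation reads
$$(1-T)h=\Psi(h):=D^{-1}\mathcal N[s_K+h]-s-Th.$$
We show that $\|\Psi(0)\|_X\lesssim1$ and that $\|\Psi'(h)\|=O(\delta^2)$ on any fixed ball of $X$. Let $\|g\|_X\le1$.

For $\langle k\rangle\le\delta$ we have $D^{-1}=(\kappa^2+k^2)^{-1}+O(1)$. In the convolutions we use $w=2+O(k^2)$ and $s_K+h=s+O(E_2)$. Equation (10) gives
$$\mathcal N[s_K]=2\,s*s*s+O(E_4),\qquad\mathcal N'[s_K+h]\,g=6\,s*s*g+O(E_6).$$
Thus $|\Psi(0)|\lesssim E_2$ and $|\Psi'(h)g|\lesssim E_4\le\delta^2E_2$.

For $\langle k\rangle>\delta$ we have $|\Psi(0)|\lesssim s\le e^{-1/2\delta}e^{-\sigma|k|}$. Also
$$D^{-1}\lesssim\delta^{-2},\qquad\|e^{\sigma|k|}(s_K+h)\|_{L^1}\lesssim\delta^2,\qquad e^{\sigma|k|}|g|\le\delta^2.$$
Young's inequality gives $e^{\sigma|k|}|\Psi'(h)g|\lesssim\delta^4$. The contraction principle now applies for a fixed small $\delta$, and yields the first part of Eq. (8).

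*Step 3: the limit.* The functions $B_\kappa=e^{\pi|k|/2\kappa}\hat\Phi$ are uniformly bounded, and $\limsup_{\kappa\to0}|B_\kappa(k)-1|\lesssim k^2$ for $k>0$. In a convolution at $k\geq 0$, a point at distance $t$ outside $[0,k]$ carries an extra factor $e^{-\pi t/\kappa}$. Hence
$$e^{\pi k/2\kappa}\mathcal N[\hat\Phi](k)=\mathcal V[B_\kappa](k)+O(\kappa),\qquad k\ge0.\tag{11}$$
For two sequences $\kappa_j,\kappa_j'\to0$, let $d=\limsup_j|B_{\kappa_j}-B_{\kappa_j'}|$. Then $d\lesssim k^2$. By Fatou's lemma and $|w|\le2$,
$$4\sin^2(k/2)\,d(k)\le6\,(1+O(k^2))\int_0^k(k-q)\,d(q)\,dq,\qquad 0<k\le K.$$
Since $6\int_0^k(k-q)q^2dq=k^4/2$, the supremum of $d/k^2$ over a short initial interval is zero. Gronwall's inequality then gives $d=0$ on $(0,K]$.

So $B_\kappa$ converges to a bounded solution of Eq. (4), which is continuous by that equation. The same inequality proves uniqueness, and so $B$ does not depend on $K$. At a first zero of $B$ the right side of Eq. (4) would be positive. Hence $B>0$.

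*Step 4: the tail.* Let $z=\Phi-Q$ and $|\mathrm{Im}\,y|\le3$. We have $\hat R=-\mathbf 1_{|k|>K}\,\mathcal N[\hat\Phi]$. Equations (8) and (11), with the sampling inequality $\sum|f(n)|^2\lesssim\|f\|_{H^1}^2$, give the bound on $R$ and
$$|z|\lesssim\kappa^3,\qquad|z''|\lesssim\kappa^5,\qquad\sum_n|z(y+n)|^2\lesssim\kappa^5.\tag{12}$$
The identity $AQ=2Q\cosh\kappa\sinh^2\kappa/(\cosh^2\kappa y+\sinh^2\kappa)$ shows that $AQ-N(Q)=O(\kappa^5e^{-3\kappa|\mathrm{Re}\,y|})$. On $y+\mathbb Z$ we therefore have $(A-q)z=R+g$, where $q=2z^2+b\Delta z^2$ and
$$|g|\lesssim\tilde Q^2\tilde z+\tilde Q\tilde z^2+\kappa^5e^{-3\kappa|\mathrm{Re}\,y|}.$$
Summing over $y+\mathbb Z$ gives $\sum|q|\lesssim\kappa^5$ and $\sum e^{\kappa|\mathrm{Re}\,y|}|g|\lesssim\kappa^4$.

The kernel of $A^{-1}$ is $e^{-\kappa|n-l|}/(2\sinh\kappa)$. By the Neumann series, the kernel of $(A-q)^{-1}$ is at most twice as large. This proves Eq. (9) for $z$, with $r=|(A-q)^{-1}R|$. Cauchy's formula gives the bound for $z'$, after adding to $r$ its average over unit circles. ∎

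***Peierls–Nabarro force.*** The pinning is measured by
$$F_0(x)=-\sum_{n\in\mathbb Z}R(n-x)\,\Phi'(n-x).$$
Its amplitude is nonzero because $B>0$. Gelfreich and Sauzin [10] used a positivity argument of this kind for the Hénon map.

**Lemma 2.** *Uniformly for $|\mathrm{Im}\,x|\le1$,*
$$F_0(x)=2\pi^2J\,e^{-\pi^2/\kappa}\,[\sin2\pi x+o(1)].$$

*Proof.* Poisson summation gives $F_0=4\pi\sum_{j=1}^3I_j\sin2\pi jx$, where
$$I_j=\int_{|k|>K}\mathcal N[\hat\Phi](k)\,(2\pi j-k)\,\hat\Phi(2\pi j-k)\,dk=O(e^{-j\pi^2/\kappa}).$$
Put $K'=2\pi-K$. By Eqs. (8) and (11) and dominated convergence, $e^{\pi^2/\kappa}I_1$ tends to
$$\Theta(K)=\int k_4\,w(k_1+k_2)\,B(k_1)B(k_2)B(k_3)B(k_4)\,dk_1dk_2dk_3 .$$
The domain is $k_1+\dots+k_4=2\pi$, with $k_1,k_2,k_3\in[0,K]$ and $k_4\in[0,K']$. On it, $w(k_1+k_2)=w(k_3+k_4)$.

Differentiate in $K$. The three faces $k_i=K$ contribute together $K'B(K)\mathcal V[B](K')$. The face $k_4=K'$ contributes $-K'B(K')\mathcal V[B](K)$. These cancel by Eq. (4), so $\Theta(K)=\Theta(\pi)$. At $K=\pi$ the domain is symmetric, and $k_4$ may be replaced by the mean $\pi/2$ of the four variables. Thus $\Theta=\pi J/2$. ∎

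***Modes of small power.*** A lower bound for $p_m$ must cover all modes, with no a priori limit on the number of humps.

**Lemma 3.** *Let a mode have $\nu$ humps, with maxima of $|\phi|$ at $x_1<\dots<x_\nu$. Uniformly as $p\to0$, one has $0<\kappa\to0$, the depth is $x_1+o(1/\kappa)$, and*
$$p\ge(2-o(1))\,\nu\kappa,\qquad e^{-2\kappa x_1}\le M^\nu\kappa^{-3}\epsilon,\tag{13}$$
*where $M$ is a constant. If $\nu=1$, then $\|\phi-Q(\cdot-x_1)\|_\infty=o(\kappa)$ and $\|\phi-Q(\cdot-x_1)\|^2=o(\kappa)$.*

*Proof. Step 1: the mode is a soliton train.* The odd extension of $\phi$ solves Eq. (7) on $\mathbb Z$. Let $a=\|\phi\|_\infty\le\sqrt p$. We have $\mu^2\le\max W\le2a^2$. In both $\ell^2$ and $\ell^\infty$ this gives $\|\Delta\phi\|\lesssim a^2\|\phi\|$. By interpolation, the first difference obeys $\|\nabla\phi\|\lesssim a\|\phi\|$ in both norms. The quantity
$$\mathcal E_n=(\phi_{n+1}-\phi_n)^2-\mu^2\phi_n\phi_{n+1}+\phi_n^2\phi_{n+1}^2$$
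vanishes at infinity and satisfies
$$\mathcal E_n-\mathcal E_{n-1}=(\phi_{n+1}-\phi_{n-1})\,\phi_n\,(\phi\,\Delta\phi-b\,\Delta\phi^2)_n .$$
The last factor is $O(a^4)$, so $|\mathcal E_n|\lesssim a^5p=o(a^4)$ for all $n$. At the maximum of $|\phi|$ we have $|\nabla\phi|\le|\Delta\phi|\lesssim a^3$, so that $\mathcal E=a^4-\mu^2a^2+O(a^6)$ there. Hence $\kappa/a\to1$.

Regard any sequence of translates of $\phi/\kappa$ as functions of $t=\kappa n$. By the Arzelà–Ascoli theorem a subsequence converges locally uniformly, together with its first difference quotients. The limit solves $u''=u-2u^3$ and $u'^2=u^2-u^4$. It is therefore $0$ or $\pm\mathrm{sech}(t-t_0)$.

Put $x_0=-x_1$ and $x_{\nu+1}=\infty$. It follows that $\phi_n=\pm Q(n-x_j)+o(\kappa)$ for bounded $\kappa|n-x_j|$, and that $\kappa(x_{j+1}-x_j)\to\infty$, uniformly in $j$. This gives the first part of Eq. (13).

Fix a new small $\delta$. The sites between $x_j$ and $x_{j+1}$ with $|\phi_n|\le\delta\kappa$ form an interval $[n_1,n_2]$, which we call a valley. Its ends lie within $O(1/\kappa)$ of $x_j$ and $x_{j+1}$, and $n_2=\infty$ if $j=\nu$. Inside it $\Delta|\phi|\ge\frac12\kappa^2|\phi|$, so the maximum principle gives
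$$|\phi_n|\le\delta\kappa\left(e^{-\kappa(n-n_1)/2}+e^{-\kappa(n_2-n)/2}\right).\tag{14}$$
This proves the statement for $\nu=1$. In the valley containing the origin, $|\phi|$ is convex and hence strictly increasing for $n\ge0$. By the convergence of difference quotients it keeps increasing up to $x_1-o(1/\kappa)$. This locates the depth.

*Step 2: each gap bounds the preceding one.* We show that, for $1\le j\le\nu$,
$$e^{-\kappa(x_j-x_{j-1})}\lesssim e^{-\kappa(x_{j+1}-x_j)}+\kappa^{-3}\epsilon.\tag{15}$$
We may assume that hump $j$ is positive. Let $[n_1,n_2]$ be the valley on its right. Choose $x=x_j+o(1/\kappa)$ so that $v=\phi-\varphi$ vanishes at $n_1$, where $\varphi=\Phi(\cdot-x)$. Then
$$|Av|\lesssim q\,\tilde v+\epsilon,\qquad q=\tilde\phi^2+\tilde\varphi^2 .$$
By Eqs. (12) and (14), the sum of $q$ over the valley is $O(\delta^2\kappa)$.

The Dirichlet Green function of $A$ on the valley is at most $e^{-\kappa|n-l|}/2\kappa$. At $n=n_1+1$ it is at most $e^{-\kappa(l-n_1)}$. The boundary value at $n_2$ contributes $v_{n_2}\sinh\kappa(n-n_1)/\sinh\kappa(n_2-n_1)$ to $v_n$. The weight
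$$\omega_n=\kappa e^{\kappa(n-n_2)}+\kappa^{-2}\epsilon$$
satisfies $\omega_l\le e^{\kappa|n-l|}\omega_n$. Hence, on the valley and with constants independent of $\delta$,
$$\sup|v|/\omega\lesssim1+\delta^2\sup|v|/\omega .$$
For small $\delta$ we obtain $|v|\lesssim\omega$. Inserting this into the Green representation at $n_1+1$ gives $|v_{n_1+1}|\lesssim\kappa\,\omega_{n_1}$.

Now solve toward the left. For $n<n_1$, variation of constants gives
$$|v_n|e^{-\kappa(n_1-n)}\lesssim\omega_{n_1}+\kappa^{-1}\sum_{n<l\le n_1}q_l\,\tilde v_l\,e^{-\kappa(n_1-l)} .$$
On the right, $|v_n|$ appears with a coefficient $O(\kappa)$ and can be absorbed. The sum of $q_l$ over $[x_{j-1},n_1]$ is $O(\kappa)$. Gronwall's inequality gives $|v_n|\lesssim\omega_{n_1}e^{\kappa(n_1-n)}$ on that interval. At $n=x_{j-1}$ we have $|v_n|\ge\kappa/2$, and Eq. (15) follows. Iterating it from $j=\nu$ down to $j=1$ completes the proof. ∎

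***Balance of forces at the surface.*** We return to the half-line and use the bilinear pairing $\langle f,g\rangle=\sum_{n\ge1}f_ng_n$. Put
$$\varphi_n=\Phi(n-x),\qquad\zeta_n=e^{-\kappa n},\qquad U=\varphi-\Phi(x)\,\zeta,\qquad Z=\partial_xU .$$
Then $U_0=0$ and $A\zeta=0$. We let $x$ range over the complex domain
$$\Sigma=\{\,|\mathrm{Im}\,x|<1,\ \ |e^{-2\kappa x}|<\kappa^{-4}\epsilon\,\}.$$

First let $x\in\Sigma$ be real, and let $u$ be real with $\|u-U\|=O^*(\epsilon)$. Put $L_+=A-N'(u)$ and $L_-=A-2u^2-b\Delta u^2$. Let $\Pi$ be the orthogonal projection onto $Z^\perp$. There is $c>0$ such that, for small $\kappa$,
$$\begin{aligned}\|\Pi L_+h\|&\ge c\kappa^2\|h\|&&(h\perp Z),\\ \langle L_+h,h\rangle&\ge c\kappa^2\|h\|^2-c^{-1}\kappa\langle h,u\rangle^2&&(h\perp Z),\\ \langle L_-h,h\rangle&\ge c\kappa^2\|h\|^2&&(h\perp u).\end{aligned}\tag{16}$$

These bounds follow from two known continuum facts [11]. The operator $\mathcal L_+=-\partial^2+1-6\,\mathrm{sech}^2$ has kernel spanned by $\mathrm{sech}'$ and is positive definite on $\{\mathrm{sech},\mathrm{sech}'\}^\perp$. The operator $\mathcal L_-=-\partial^2+1-2\,\mathrm{sech}^2$ is positive definite on $\mathrm{sech}^\perp$.

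Indeed, suppose one line of Eq. (16) fails along a sequence with $c,\kappa\to0$. Normalize $\kappa\|h\|^2=1$, so that $\kappa^{-1}\langle L_\pm h,h\rangle\le o(1)$. Extend $h$ by zero and interpolate it linearly in $t=\kappa(n-x)$. The interpolants are bounded in $H^1(\mathbb R)$, and a subsequence has a weak limit $h_\infty$. The potential terms converge, since the limiting potentials decay. Hence $h_\infty\ne0$ and $\langle\mathcal L_\pm h_\infty,h_\infty\rangle\le0$.

In the second case $h_\infty\perp\mathrm{sech},\mathrm{sech}'$, and in the third $h_\infty\perp\mathrm{sech}$. Both are impossible. In the first case $h_\infty\perp\mathrm{sech}'$ and $\mathcal L_+h_\infty$ is a multiple of $\mathrm{sech}'$. This forces $h_\infty=0$, again a contradiction.

**Lemma 4.** *There is an analytic family $u(x)=U+v$, $x\in\Sigma$, real for real $x$, with $\|v\|=O^*(\epsilon)$ and*
$$Au-N(u)=F(x)\,\frac{Z}{\langle Z,Z\rangle},\qquad\langle u,u\rangle=\int\Phi^2dy+O^*(\epsilon),\tag{17}$$
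$$F(x)=2\pi^2Je^{-\pi^2/\kappa}\Big[\sin2\pi x-\Gamma(\kappa,x)+o\big(1+|\Gamma(\kappa,x)|\big)\Big].\tag{18}$$
*Up to a phase, the one-hump modes of small power are exactly the $u(x)$ at the real zeros of $F$. Their depth is $x+o(1/\kappa)$.*

*Proof.* Let $\theta=|e^{-\kappa x}|+\epsilon$, so that $\theta^2=O^*(\epsilon)$. By Eq. (9), each of
$$\Phi(x),\qquad\Phi'(x),\qquad\sup_{n\ge1}\tilde\varphi_n\zeta_n,\qquad\|\varphi\|_{\ell^2(n\le0)},\qquad\|\varphi'\|_{\ell^2(n\le0)}$$
is $O^*(\theta)$. Therefore
$$\mathcal R:=AU-N(U)=R(\cdot-x)+\Phi(x)\,N'(\varphi)\zeta+O^*(\theta^3)\,\zeta,\tag{19}$$
and $\|\mathcal R\|=O^*(\epsilon)$. This bound holds within distance $1$ of $\Sigma$. By Cauchy's estimate, $L=A-N'(U)$ satisfies $\|LZ\|=\|\partial_x\mathcal R\|=O^*(\epsilon)$.

We solve the first equation in (17) for $v$ and $F$, under the condition $\langle v,Z\rangle=0$. For real $x$, Eq. (16) inverts the linear part with a loss $O(\kappa^{-2})$ in $v$. An imaginary part of $x$ changes $L$ by $O(\kappa^3)$ and $Z$ by a relative amount $O(\kappa)$, so this bound persists on $\Sigma$. The nonlinear remainder has Lipschitz constant $O(\kappa\|v\|_\infty)$ in $\ell^2$ when $\|v\|_\infty\le\kappa$. Contraction gives an analytic solution with $\|v\|=O^*(\epsilon)$. It is unique among all $v\in\ell^2$ with $\|v\|_\infty\le c'\kappa$, for a small constant $c'$.

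Pairing the equation with $Z$ and using the bound on $LZ$ gives $F=\langle\mathcal R,Z\rangle+O^*(\epsilon^2)$. Since $Z=-\varphi'-\Phi'(x)\zeta$, Eq. (19) yields
$$F=F_0(x)-\Phi(x)\,\langle N'(\varphi)\zeta,\varphi'\rangle+O^*(\epsilon\theta).$$
By Eq. (9), up to relative errors $o(1)$ and additive errors $O^*(\epsilon)$,
$$\Phi(x)\simeq2\kappa e^{-\kappa x},\qquad\langle N'(\varphi)\zeta,\varphi'\rangle\simeq6\int Q^2Q'\,e^{-\kappa(y+x)}dy=4\kappa^3e^{-\kappa x}.$$
The edge thus contributes $-8\kappa^4e^{-2\kappa x}(1+o(1))$ to $F$. Finally, $O^*(\epsilon\theta)=O(\kappa^5|e^{-2\kappa x}|)+O^*(\epsilon^2)$. With Lemma 2 this proves Eq. (18).

For the power, Poisson summation and Eq. (8) give $\sum_{\mathbb Z}\varphi_n^2=\int\Phi^2dy+O(e^{-\pi^2/\kappa})$. The other terms of $\langle u,u\rangle$ are $O^*(\epsilon)$, because $\Phi(x)$, $\langle\varphi,\zeta\rangle$ and $\|\varphi\|_{\ell^2(n\le0)}$ are all $O^*(\sqrt\epsilon)$. Also $\int\Phi^2dy=2\kappa+O(\kappa^3)$ by Eq. (8). A real zero of $F$ therefore gives a mode, which has one hump by Eq. (13).

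Conversely, let $\phi$ be a one-hump mode of small power. For bounded $t$, the point $x=x_1+t/\kappa$ lies in $\Sigma$ by Eq. (13). By Lemma 3,
$$\kappa^{-2}\langle\phi-U,Z\rangle=-\int\mathrm{sech}(y)\,\mathrm{sech}'(y-t)\,dy+o(1).$$
The integral changes sign at $t=0$, so the left side vanishes at some $x=x_1+o(1/\kappa)$. There $\|\phi-U\|_\infty=o(\kappa)$, and uniqueness gives $\phi=u(x)$. ∎

***Mode count and stability.*** We now prove Theorem 2. For real $x$, Lemma 4 and Eq. (12) give
$$u(x)=\varphi+O^*(\sqrt\epsilon)=Q(\cdot-x)+O(\kappa^3),\qquad p=2\kappa+O(\kappa^3).$$
For $|x-m|\le2$ we have $\Gamma(\kappa,x)=\Gamma(\kappa,m)(1+O(\kappa))$. Part (a) thus follows from Eq. (18).

If $\Gamma(\kappa,m)\le1-\eta$, the set $|x-m|\le2$, $|\mathrm{Im}\,x|<1$ lies in $\Sigma$, because $K<2\pi$. Cauchy's estimate applied to Eq. (18) gives, on $[m-\frac14,m+\frac34]$,
$$F'(x)=4\pi^3Je^{-\pi^2/\kappa}\,[\cos2\pi x+o(1)].$$
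So $F$ has exactly two zeros there, at the stated positions. At both, $|F'|\gtrsim_\eta e^{-\pi^2/\kappa}$. The derivative is positive at the first and negative at the second.

Since $\Phi$ is even, Eq. (12) gives, for $|n-x|=o(1/\kappa)$,
$$u_{n+1}-u_n=-\kappa^3(1+o(1))\left(n+\tfrac12-x\right)+O^*(\sqrt\epsilon).$$
The first mode therefore has depth exactly $m$.

To decide stability, write $\psi=(u+\xi+i\upsilon)e^{i\lambda t}$ with $\xi,\upsilon$ real. To first order,
$$\dot\xi=L_-\upsilon,\qquad\dot\upsilon=-L_+\xi .$$
Here $L_-u=0$, and $L_-$ is positive definite on $u^\perp$ by Eq. (16). Let $u_x=\partial_xu$. Differentiating Eq. (17) at a zero of $F$, and using Cauchy's estimate, we get
$$L_+u_x=F'\,\frac{Z}{\langle Z,Z\rangle},\qquad\|u_x-Z\|=O^*(\epsilon),\qquad\langle u_x,u\rangle=O^*(\epsilon).$$
Any real $\xi$ can be written as $\alpha u_x+h$ with $h\perp Z$. Then
$$\langle L_+\xi,\xi\rangle=\alpha^2F'\,(1+o(1))+\langle L_+h,h\rangle.\tag{20}$$

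Suppose $F'>0$ and $\xi\perp u$. Then $\langle h,u\rangle=\alpha\,O^*(\epsilon)$. Since $O^*(\epsilon^2)=o(F')$, Eqs. (16) and (20) give
$$\langle L_+\xi,\xi\rangle\ge\tfrac12F'\alpha^2+c\kappa^2\|h\|^2 .$$
The operators $L_\pm$ form the Hessian of the conserved action $\frac12\langle A\psi,\psi^*\rangle-\frac14\langle W,|\psi|^2\rangle$, and both are coercive on $u^\perp$. Thus $u$ is, modulo phase, a nondegenerate local minimum of the action at fixed power. Orbital stability follows from the two conservation laws by the standard Lyapunov argument [12].

Suppose instead $F'<0$. Take $\alpha=1$, and let $h$ be the multiple of $\Pi u$ that makes $\xi\perp u$. Then $\|h\|=O^*(\epsilon)$, so the form (20) is negative. Since $L_-^{1/2}$ maps onto $u^\perp$, the operator $L_-^{1/2}L_+L_-^{1/2}$ has a negative direction. It is a compact perturbation of $A^2>0$, so it has an eigenvalue $-\gamma^2<0$. As $\ddot\xi=-L_-L_+\xi$, there is a perturbation growing like $e^{\gamma t}$. This proves Theorem 2. ∎

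***Power threshold.*** It remains to prove the asymptotic statements of Theorem 1. For $0<\kappa\le2$,
$$\partial_\kappa\ln\Gamma(\kappa,m)=\frac4\kappa-\frac{\pi^2}{\kappa^2}-2m\le-2m.\tag{21}$$
For large $m$, the equation $\Gamma(\kappa,m)=1$ thus has one root $\kappa_m$ in this range. Expanding about $\pi/\sqrt{2m}$ gives
$$\kappa_m=\frac\pi{\sqrt{2m}}-\frac1{4m}\ln\frac{Jm^2}{\pi^2}+O\!\left(\frac{\ln^2m}{m^{3/2}}\right).$$
We must show that $p_m=2\kappa_m+o(1/m)$.

For the upper bound, fix $t>0$ and take $\kappa=\kappa_m+t/m$. Then $\Gamma\le e^{-2t}$ by Eq. (21). Theorem 2 gives an orbitally stable mode of depth $m$ with $p=2\kappa_m+2t/m+O(m^{-3/2})$. Here $t$ can be taken arbitrarily small.

For the lower bounds it suffices to consider sequences of modes with depth at most $m$, $m\to\infty$ and $p\to0$. By Eq. (13), $\nu\kappa\to0$. Taking logarithms in its second part gives
$$2m\kappa^2\ge\tfrac12\pi K-\nu\kappa\ln M-3\kappa\ln(1/\kappa)-o(1)=\tfrac12\pi K-o(1).$$
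This holds for every $K\in(\pi,2\pi)$. Hence $\liminf2m\kappa^2\ge\pi^2$, and
$$p\ge(1-o(1))\,\nu\,\pi\sqrt{2/m}.$$
This is the bound for $\nu$ humps. It also shows that only one-hump modes can approach the infimum.

For such a mode, $F(x)=0$ implies $\Gamma(\kappa,x)\le1+o(1)$. Since $x\le m+o(1/\kappa)$, we also have $\Gamma(\kappa,m)\le1+o(1)$. Equation (21) gives $\kappa\ge\kappa_m-o(1/m)$, and so $p\ge2\kappa_m-o(1/m)$. This proves Theorem 1. ∎

## II. CONCLUSIONS

The surface threshold of the mDNLS equation, observed numerically in Ref. [3], exists at every distance from the edge and decays according to Eq. (6). The half-infinite chain as a whole has no threshold, since it supports stable modes of arbitrarily small power. A mode of small power $P$ cannot peak closer to the edge than about $\pi^2V^2/(2\chi^2P^2)$ sites. This distance grows like the square of the soliton width $V/(\chi P)$. By odd reflection, $2P_m$ is also the threshold of the twisted bulk modes that are antisymmetric about a site and peak within $m$ sites of it.

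The similarity between the DNLS and mDNLS equations noted in Ref. [3] now has a precise form. After the power is rescaled by a factor of four, their thresholds share the terms of order $m^{-1/2}$ and $m^{-1}\ln m$. The type of phonon enters only from order $1/m$ on, through $J$.

Our proof gives no explicit rate for the remainder in Eq. (6). For the first few sites it gives only the bound $P_m\ge V/(4m\chi)$.
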